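\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{An Ore-type theorem for the rigidity of graphs}
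\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$, let $\eta(G)$ be the least degree sum of two nonadjacent vertices. For positive integers $n$ and $d$, let $g(n,d)$ be the least integer such that every $n$-vertex graph $G$ with $\eta(G)\ge g(n,d)$ is generically rigid in $\RR^d$.

In 2025, Jord\'an, Liu, and Vill\'anyi conjectured that $g(n,d)=n+d-2$ whenever $n>2d+2$, and they verified this for $n\ge d(d+2)$. We prove the following:
\begin{enumerate}[label=(\roman*)]
\item For $d\ge1$ and $n>2d+2$, we have $g(n,d)=n+d-2$.
\item For $d\ge1$ and $n\ge d+2$, we have $g(n,d)\le\max\{n+d-1,\lceil4d-2d(d+1)/n\rceil\}$.
\end{enumerate}
The first result settles the conjecture, and the second determines the remaining values of $g(n,d)$ up to an additive error of at most three. As an application, we obtain a sharp Ore-type condition for global rigidity. One step of the proofs, set in spaces of symmetric matrices, resembles the method of concentrating neighborhoods that Liu, Ning, and Wang developed for non-Hamiltonian graphs.
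\end{abstract}

%-----------------------------------------------------------------------
\section{Introduction}

A graph is \emph{$d$-rigid} if, when its vertices are placed at generic points of $\RR^d$, every continuous motion that preserves the edge lengths preserves all pairwise distances. By a theorem of Asimow and Roth \cite{AR}, the choice of generic points is immaterial. A $d$-rigid graph of order $n\ge d+2$ is $d$-connected and has at least $dn-\binom{d+1}2$ edges. In the other direction, Vill\'anyi \cite{V} proved that every $d(d+1)$-connected graph is $d$-rigid.

As for Hamilton cycles, it is natural to ask for sufficient conditions in terms of degrees. Let $f(n,d)$ be the least integer such that every graph of order $n$ and minimum degree at least $f(n,d)$ is $d$-rigid. Krivelevich, Lew, and Michaeli \cite{KLM} proved the Dirac-type formula $f(n,d)=\lceil(n+d-2)/2\rceil$ for $d=O(\sqrt n)$. Jord\'an, Liu, and Vill\'anyi \cite{JLV} extended it to $n\ge29d$. For complements of graphs of bounded degree, see Haslegrave, Michaeli, and Nixon \cite{HMN}.

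Jord\'an, Liu, and Vill\'anyi also studied the analogue of Ore's theorem \cite{Ore}, in which individual vertices may have small degree. Put
\[
\eta(G)=\min\{\deg_G(u)+\deg_G(v):u\ne v,\ uv\notin E(G)\},
\]
with $\eta(K_n)=\infty$. For $n\ge d+2$, let $g(n,d)$ be the least integer such that every graph $G$ of order $n$ with $\eta(G)\ge g(n,d)$ is $d$-rigid. The union of two cliques of order at least $d$ that share exactly $d-1$ vertices has $\eta=n+d-3$ and is not $d$-connected. Hence
\begin{equation}\label{eq:lower}
g(n,d)\ge n+d-2 .
\end{equation}

\begin{conjecture}[Jord\'an, Liu, and Vill\'anyi \cite{JLV}]\label{conj}
If $n>2d+2$, then $g(n,d)=n+d-2$.
\end{conjecture}

They confirmed the conjecture for $d\le3$ and proved the following bounds, which are the best that we have found in the literature.

\begin{theorem}[Jord\'an, Liu, and Vill\'anyi \cite{JLV}]\label{thm:JLV}
We have $g(n,d)\le n+3d-3$ for all $n$ and $d$, and $g(n,d)=n+d-2$ when $n\ge d(d+2)$.
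\end{theorem}

Our approach has a parallel in the work of Liu, Ning, and Wang \cite{LNW} on Erd\H{o}s's theorem for non-Hamiltonian graphs, which builds on \cite{ALNS}. For distinct vertices $x$ and $y$, the \emph{Kelmans operation} \cite{Kel} produces the graph $G[x\to y]$ by replacing $xw$ with $yw$ for each $w\in N_G(x)\setminus N_G[y]$. This operation need not respect a degree hypothesis. Liu, Ning, and Wang avoid the difficulty in two steps. They first replace non-Hamiltonicity by a certificate, namely a set of vertices of low degree. They then push the neighborhoods of these vertices into an initial segment of the vertex set, keeping track only of their degrees.

Our proof has two loosely analogous steps. Our certificate of non-rigidity is a large family of matrices of low rank, and each neighborhood is replaced by a linear space. To push such a space towards an initial segment, we use the following notion.

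\begin{definition}\label{def:in}
Let $T$ be a finite linearly ordered set. For a subspace $W\subseteq\CC^T$, let $\ini(W)$ be the set of those $u\in T$ that occur as the first nonzero position of a vector in $W$.
\end{definition}

Gaussian elimination gives $|\ini(W)|=\dim W$, which plays the role of the preservation of degrees. The Kelmans operation is a special case. Indeed, let $y$ precede $x$, let $w\ne x,y$, and let $W$ be the image of $\CC^{N_G(w)}$ under the substitution $e_x\mapsto e_x+e_y$. Then $\ini(W)$ is the neighborhood of $w$ in $G[x\to y]$. This connection is familiar from algebraic shifting \cite{Kalai}.

All graphs are finite and simple. We write $N(v)$ for the neighborhood of $v$, put $N[v]=N(v)\cup\{v\}$, and let $e(G)$ be the number of edges of $G$. For $S\subseteq V$, we identify $\CC^S$ with the space of vectors in $\CC^V$ supported on $S$. The standard basis vectors are denoted by $e_v$. For a symmetric matrix $Y$, we write $Y_v$ for its column $v$ and $Y[S]$ for its principal submatrix on $S$.

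Our main result settles Conjecture~\ref{conj}.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $n>2d+2$. Every graph $G$ of order $n$ with $\eta(G)\ge n+d-2$ is $d$-rigid. Consequently, $g(n,d)=n+d-2$.
\end{theorem}

For smaller $n$, the number of edges becomes an obstruction as well. The next theorem covers this range.

\begin{theorem}\label{thm:all}
Let $d\ge1$ and $n\ge d+2$. Every graph $G$ of order $n$ with
\[
\eta(G)\ge\max\left\{n+d-1,\ 4d-\frac{2d(d+1)}n\right\}
\]
is $d$-rigid.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} says that, for $n>2d+2$, the degree sum that forces $d$-connectivity already forces $d$-rigidity. For $n\le2d+2$, which lies outside Conjecture~\ref{conj}, we determine $g(n,d)$ only up to an additive constant; see Corollary~\ref{cor:small}.
\end{remark}

Section~\ref{sec:app} contains consequences of the two theorems. In Section~\ref{sec:proofs}, we construct the certificate, prove the concentration lemma, use it to bound the dimension of a certificate, and then deduce Theorems~\ref{thm:main} and~\ref{thm:all}.

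%-----------------------------------------------------------------------
\section{Applications}\label{sec:app}

A graph is \emph{globally $d$-rigid} if the edge lengths of a generic placement in $\RR^d$ determine that placement up to congruence. We need two known results.

\begin{theorem}[Hendrickson \cite{Hen}; Tanigawa \cite{Tan}]\label{thm:HT}
Let $G$ be a graph of order at least $d+2$.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is globally $d$-rigid, then $G$ is $(d+1)$-connected.
\item If $G-v$ is $d$-rigid for every vertex $v$, then $G$ is globally $d$-rigid.
\end{enumerate}
\end{theorem}

\begin{theorem}
Let $d\ge1$ and $n\ge2d+4$. Every graph $G$ of order $n$ with $\eta(G)\ge n+d-1$ is globally $d$-rigid. The bound on $\eta(G)$ is best possible.
\end{theorem}

\begin{proof}
For every vertex $v$, we have $\eta(G-v)\ge(n-1)+d-2$ and $n-1>2d+2$. Thus Theorems~\ref{thm:main} and~\ref{thm:HT}(ii) apply. For sharpness, take two cliques of order at least $d+1$ that share exactly $d$ vertices. Their union has $\eta=n+d-2$ and is not $(d+1)$-connected.
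\end{proof}

Conjecture~\ref{conj} was motivated in \cite{JLV} by the expectation that $f(n,d)=\lceil g(n,d)/2\rceil$. Since $\lceil(n+d-2)/2\rceil\le f(n,d)\le\lceil g(n,d)/2\rceil$, as noted there, Theorem~\ref{thm:main} gives this identity for $n>2d+2$. We next estimate the remaining values of $g$.

\begin{corollary}\label{cor:small}
Let $d\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $n=2d+2$, then $n+d-2\le g(n,d)\le n+d-1$.
\item If $d+2\le n\le2d+1$ and $h=\lceil4d-2d(d+1)/n\rceil$, then $h-3\le g(n,d)\le h$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $4d-2d(d+1)/n-(n+d-2)=(n-d)(2d+2-n)/n$. Hence both upper bounds follow from Theorem~\ref{thm:all}. The lower bound in (i) is \eqref{eq:lower}. For (ii), put $M=dn-\binom{d+1}2$ and $\delta=\lceil2M/n\rceil-2$, so that $h=\lceil4M/n\rceil$. There is a graph of order $n$ with minimum degree at least $\delta$ and with $\lceil n\delta/2\rceil<M$ edges. It is not $d$-rigid, and it has $\eta\ge2\delta\ge h-4$.
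\end{proof}

%-----------------------------------------------------------------------
\section{Proofs of the main theorems}\label{sec:proofs}

We work with the complement of the given graph. For a graph $F$ on a set $V$ of $n$ vertices, let $L(F)$ be the space of complex symmetric $V\times V$ matrices $Y$ with $Y_{uv}=0$ unless $uv\in E(F)$. In particular, these matrices have zero diagonal. For $P\in\CC^{V\times m}$ with rows $p_v^{\mathsf T}$, define a linear map on $L(F)$ by
\[
\varphi_P(Y)=P^{\mathsf T}YP=\sum_{uv\in E(F)}Y_{uv}\bigl(p_up_v^{\mathsf T}+p_vp_u^{\mathsf T}\bigr).
\]
The duality between rigidity matroids and symmetric tensor matroids can be stated as follows.

\begin{theorem}[Brakensiek, Dhar, Gao, Gopi, and Zhang \cite{BDGGZ}; see also \cite{JT}]\label{thm:dual}
Let $G$ be a graph of order $n\ge d+2$ with complement $F$, and put $m=n-d-1$. Then $G$ is $d$-rigid if and only if $\varphi_P$ is injective on $L(F)$ for generic $P\in\CC^{V\times m}$.
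\end{theorem}

Real and complex generic matrices $P$ give the same condition, since injectivity means that certain integer polynomials in $P$ do not all vanish. We also use the following standard fact about a smooth curve of matrices $M(t)$:
\begin{equation}\label{eq:rank}
\text{if }\rank M(t)\le\rank M(0)\text{ for all }t,\text{ then }M'(0)\ker M(0)\subseteq\im M(0).
\end{equation}

We now define the certificate. For $Q\in L(F)$, put
\[
\T(Q)=\{Y\in L(F):Y\ker Q\subseteq\im Q\}.
\]

\begin{definition}\label{def:regular}
A nonzero matrix $Q\in L(F)$ is \emph{regular} if it is a smooth point of an irreducible variety $X\subseteq L(F)$ with the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item The tangent space of $X$ at $Q$ is $\T(Q)$.
\item No set of columns has larger rank at a point of $X$ than at $Q$.
\end{enumerate}
\end{definition}

The next lemma is a tangent space computation in the style of Terracini's lemma. Similar arguments for stress matrices appear in \cite{GHT}.

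\begin{lemma}\label{lem:cert}
Suppose that $e(F)\le\binom{m+1}2$ and that $\varphi_P$ is not injective for generic $P\in\CC^{V\times m}$. Then $L(F)$ contains a regular matrix $Q$ of rank $2j$, where $1\le j<m$, such that
\[
\dim\T(Q)\ge jm-\binom j2+1 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the set of pairs $(Y,P)$ such that $\varphi_P$ has maximum rank and $Y\in\ker\varphi_P$. This is a vector bundle of positive rank over a Zariski open subset of $\CC^{V\times m}$, so it is smooth and irreducible. Let $X$ be the closure of its projection to $L(F)$, and take a general point $(Q,P)\in\mathcal J$. Then $Q\ne0$, the point $Q$ is smooth on $X$, condition (R2) holds, and $j:=\rank QP$ is the maximum of this rank over $\mathcal J$. By generic smoothness, the tangent space of $\mathcal J$ at $(Q,P)$ projects onto $T_QX$.

The differential at $(Q,P)$ of the map $(Y,P)\mapsto P^{\mathsf T}YP$ is
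\[
(\dot Y,\dot P)\longmapsto\varphi_P(\dot Y)+\dot P^{\mathsf T}QP+P^{\mathsf T}Q\dot P .
\]
Its image contains $\im\varphi_P$. Its kernel contains the tangent space of $\mathcal J$, which has codimension $\rank\varphi_P$. Hence both inclusions are equalities.

As $\dot P$ varies, $\dot P^{\mathsf T}QP+P^{\mathsf T}Q\dot P$ runs through the space $\mathcal K$ of symmetric bilinear forms on $\CC^m$ whose restriction to $\ker QP$ is zero. Therefore $\mathcal K\subseteq\im\varphi_P$ and $T_QX=\varphi_P^{-1}(\mathcal K)$, which gives
\[
\dim T_QX\ge1+\dim\mathcal K=1+jm-\binom j2 .
\]
As $\dim T_QX\le e(F)\le\binom{m+1}2$, we have $j<m$.

By (R2) and \eqref{eq:rank}, $T_QX\subseteq\T(Q)$. Conversely, each $Y\in\T(Q)$ restricts to the zero form on $\ker Q$, so $\varphi_P(Y)\in\mathcal K$. This proves (R1).

It remains to find the rank of $Q$. The matrix $Q$ induces a nondegenerate form on $\CC^V/\ker Q$. The image $E$ of $\im P$ in this quotient has dimension $j$ and satisfies $E\subseteq E^\perp$. Let $x\in\CC^V$ represent a vector of $E^\perp$, so that $P^{\mathsf T}Qx=0$. Since $j<m$, we can choose $w\in\ker QP$ and $w'\in\CC^m$ with $w'^{\mathsf T}w=1$. The pair $(0,xw'^{\mathsf T})$ is in the kernel of the differential, so it is tangent to $\mathcal J$. Applying \eqref{eq:rank} to the product $QP$, we obtain $Qx=Qxw'^{\mathsf T}w\in\im QP$. Thus $E^\perp=E$ and $\rank Q=2j$. Finally, $j\ge1$ because $Q\ne0$.
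\end{proof}

From now on, $Q\in L(F)$ is a regular matrix of rank $2j$, and $\T=\T(Q)$. Neighborhoods and degrees refer to $F$. Put $C=\im Q$, and for $S\subseteq V$ let $\spn(S)$ be the span of the columns $Q_u$ with $u\in S$. The rule $\langle Qx,Qy\rangle=x^{\mathsf T}Qy$ defines a nondegenerate symmetric form on $C$, and
\[
\langle c,Q_u\rangle=c(u)\qquad\text{for }c\in C\text{ and }u\in V .
\]
A subspace of $C$ is \emph{totally isotropic} if the form vanishes on it. For $v\in V$, put
\[
A_v=C\cap\CC^{N(v)}=\spn(V\setminus N(v))^\perp,\qquad a_v=\dim A_v .
\]
Call $v$ \emph{flat} if $A_v$ is totally isotropic, and \emph{curved} otherwise. Put $B_v=A_v$ if $v$ is flat, and $B_v=C\cap\CC^{N[v]}$ if $v$ is curved. We write $e_v\cdot c$ for the matrix $e_vc^{\mathsf T}+ce_v^{\mathsf T}$. Note that
\begin{equation}\label{eq:star}
(e_v\cdot c)w=w(v)\,c\qquad\text{for }c\in C\text{ and }w\in\ker Q .
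\end{equation}

\begin{lemma}\label{lem:local}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item If $Y\in\T$ and $w\in\ker Q$, then $Yw\in\spn(\supp w)$.
\item If $v$ is curved, then $\dim B_v=a_v+1$.
\item If $w\in\ker Q$ and $w(v)\ne0$, then $B_v\subseteq\spn(\supp w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from (R1), (R2), and \eqref{eq:rank}, applied to the columns in $\supp w$. For $c\in A_v$, we have $e_v\cdot c\in\T$. So (i) and \eqref{eq:star} give
\begin{equation}\label{eq:Av}
A_v\subseteq\spn(\supp w)\qquad\text{whenever }w\in\ker Q\text{ and }w(v)\ne0 .
\end{equation}
This proves (iii) for flat vertices.

Let $v$ be curved, and suppose that every vector of $B_v$ vanishes at $v$. Then $Q_v$ lies in $B_v^\perp=\spn(V\setminus N[v])$. By \eqref{eq:Av}, we get $A_v\subseteq\spn(V\setminus N(v))=A_v^\perp$, a contradiction. This proves (ii).

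To prove (iii) for a curved vertex $v$, choose $c\in A_v$ with $\langle c,c\rangle\ne0$ and $c'\in B_v$ with $c'(v)=1$. The vector $z=Q_v+tc+sc'\in B_v$ satisfies
\[
\langle z,z\rangle=2s+t^2\langle c,c\rangle+2ts\langle c,c'\rangle+s^2\langle c',c'\rangle .
\]
By the implicit function theorem, this vanishes along a curve $s=-t^2\langle c,c\rangle/2+O(t^3)$. Fix a small $t\ne0$, so that $s\ne0$.

The matrix $Q$ is the Gram matrix of the vectors $(Q_u)_{u\in V}$. Let $Q'$ be the Gram matrix obtained after replacing $Q_v$ by $z$. Then $Q'\in L(F)$, $\rank Q'\le2j$, and $Q'$ is close to $Q$. The minors of order $2j+1$ define a subscheme of $L(F)$ whose tangent space at $Q$ is $\T$. It contains $X$, and $\dim X=\dim\T$, so it coincides with $X$ near $Q$. Hence $Q'\in X$.

Put $S=\supp w$. Since $Q_v\in\spn(S\setminus\{v\})$, the new vectors still span $C$. Thus the columns of $Q'$ in $S$ have rank $\dim(\spn(S)+\CC z)$. By (R2), we have $z\in\spn(S)$. Together with \eqref{eq:Av} and $s\ne0$, this gives $c'\in\spn(S)$, and (iii) follows.
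\end{proof}

We next give the concentration procedure, which is a linear counterpart of \cite[Algorithm~2]{LNW}. Each vertex carries a linear space, and it receives the initial positions of that space as neighbors.

\begin{algorithm}[H]
\caption{Concentrating linear neighborhoods}\label{alg}
\begin{algorithmic}[1]
\Require A graph $\Gamma$ on a linearly ordered set $T\subseteq V$, and a subspace $U_v\subseteq\CC^V$ for each $v\in T$.
\Ensure A spanning subgraph $\Gamma^*$ of $\Gamma$.
\State $\Gamma^*\gets$ the edgeless graph on $T$
\For{$v\in T$}
  \State $U'_v\gets$ the space of restrictions of the vectors of $U_v$ to $N_\Gamma(v)$
  \State add to $\Gamma^*$ every missing edge $vu$ with $u\in\ini(U'_v)$
\EndFor
\State \Return $\Gamma^*$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:conc}
In the setting of Algorithm~\ref{alg}, let $\varepsilon\in\{1,-1\}$. Let $\mathcal U$ be the space of tuples $(c_v)\in\prod_{v\in T}U_v$ such that $c_v(u)=\varepsilon c_u(v)$ for all $uv\in E(\Gamma)$. Then
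\[
\dim\mathcal U\le\sum_{v\in T}\dim U_v-e(\Gamma^*)\le\sum_{v\in T}\Bigl(\dim U_v-\frac12\dim U'_v\Bigr).
\]
\end{lemma}

\begin{proof}
Each vertex $v$ has degree at least $\dim U'_v$ in $\Gamma^*$, which gives the second inequality. For the first, we show that the equations belonging to the edges of $\Gamma^*$ are linearly independent on $\prod U_v$.

Suppose that a nontrivial combination of them vanishes, and let $H\subseteq\Gamma^*$ consist of the edges with nonzero coefficients. For each vertex $v$, the evaluations at the vertices of $N_H(v)$ then satisfy a linear relation on $U_v$ with all coefficients nonzero. Hence the last vertex of $N_H(v)$ is not in $\ini(U'_v)$. Now let $v$ be the last non-isolated vertex of $H$, and let $u$ be its last neighbor in $H$. Then $v$ is also the last neighbor of $u$. So $u\notin\ini(U'_v)$ and $v\notin\ini(U'_u)$, contrary to $uv\in E(\Gamma^*)$.
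\end{proof}

We now choose the sets to which the procedure will be applied. Let $R\subseteq V$ index a basis of the columns of $Q$, chosen so that $\sum_{u\in R}a_u$ is maximum. Then $|R|=2j$ and $Q[R]$ is nonsingular, so restriction to $R$ identifies $C$ with $\CC^R$. Put $I=V\setminus R$, and let $\xi$ be the number of curved vertices in $I$.

For $v\in I$, let $w_v$ be the vector of $\ker Q$ that is supported on $R\cup\{v\}$ and has $w_v(v)=1$. Put $K_v=R\cap\supp w_v$. For $u\in R$, define
\[
\lambda(u)=\max\{a_v:v\in I,\ u\in K_v\},
\]
where the maximum of the empty set is $0$. For real $\theta\ge0$, put $R_\theta=\{u\in R:\lambda(u)\ge\theta\}$ and $W_\theta=\spn(R_\theta)$. If $u\in K_v$, then $(R\setminus\{u\})\cup\{v\}$ also indexes a basis, so $a_u\ge a_v$. Moreover, $\spn(\supp w_v)=\spn(K_v)\subseteq W_{a_v}$. Hence Lemma~\ref{lem:local}(iii) gives
\begin{equation}\label{eq:levels}
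a_u\ge\lambda(u)\ \text{ and }\ A_u\subseteq W_{\lambda(u)}\quad(u\in R),\qquad\quad B_v\subseteq W_{a_v}\quad(v\in I).
\end{equation}

Order $R$ as $u_1,\dots,u_{2j}$ so that $\lambda$ is nonincreasing. For a subspace of $C$, we take initial positions in $R$ with respect to this order. Let $\pi(u_i)$ be the unique element of $\ini(\spn\{u_1,\dots,u_i\})$ that is not in $\ini(\spn\{u_1,\dots,u_{i-1}\})$. Then $\pi$ is a permutation of $R$, namely the one in the Bruhat decomposition of $Q[R]$. The submatrix formed by the first $i$ columns and the first $i'$ rows of $Q[R]$ has rank
\[
\bigl|\pi(\{u_1,\dots,u_i\})\cap\{u_1,\dots,u_{i'}\}\bigr| .
\]
These numbers determine $\pi$ and are symmetric in $i$ and $i'$. Therefore $\pi$ is an involution. Put $\mu(u)=\max\{\lambda(u),\lambda(\pi(u))\}$ for $u\in R$, and define
\begin{gather*}
S_\theta=R_\theta\cup\pi(R_\theta)=\{u\in R:\mu(u)\ge\theta\},\qquad x_\theta=\tfrac12|S_\theta|,\qquad y_\theta=j-x_\theta,\\
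C_\theta=\spn(S_\theta)^\perp,\qquad I_\theta=\{v\in I:a_v<\theta\}.
\end{gather*}

\begin{lemma}\label{lem:flag}
For every $\theta\ge0$, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item We have $C_\theta\cap W_\theta=0$.
\item The space $C_\theta$ is nondegenerate of dimension $2y_\theta$, and $Q[S_\theta]$ is nonsingular.
\item Every totally isotropic subspace of $W_\theta$ has dimension at most $x_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors of $C_\theta$ vanish on $\pi(R_\theta)=\ini(W_\theta)$, which proves (i).

The matrix $Q[R_\theta]$ has rank $|R_\theta\cap\pi(R_\theta)|$. So the radical $W_\theta\cap W_\theta^\perp$ has dimension $\nu=|S_\theta|-|R_\theta|$. A totally isotropic subspace of $W_\theta$ therefore has dimension at most $\nu+(|R_\theta|-\nu)/2=x_\theta$. This proves (iii).

The space $C_\theta$ has dimension $2y_\theta$ and lies in $W_\theta^\perp$, which has dimension $2y_\theta+\nu$. By (i), it is a complement to the radical of $W_\theta^\perp$, so it is nondegenerate. Then $\spn(S_\theta)=C_\theta^\perp$ is nondegenerate as well, and (ii) follows.
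\end{proof}

Let $D$ be a positive integer such that $\deg(u)+\deg(v)\le D$ for every edge $uv$ of $F$. If $Q[S]$ is nonsingular, then a nonzero term of its determinant gives a permutation of $S$ that sends each vertex to a neighbor. Hence
\begin{equation}\label{eq:ore}
\sum_{u\in S}\deg(u)\le\frac{D|S|}2\qquad\text{whenever $Q[S]$ is nonsingular.}
\end{equation}
The next lemma is the main estimate.

\begin{lemma}\label{lem:key}
For every real $\theta\ge0$,
\[
2\dim\T+2\xi\le(j+x_\theta)D-\sum_{u\in S_\theta}\mu(u)+\sum_{v\in I_\theta}\dim(B_v\cap C_\theta).
\]
\end{lemma}

\begin{proof}
For each curved $v\in I$, choose $c'_v\in B_v$ with $c'_v(v)=1$. Let $\T_0$ be spanned by $\T$ and the matrices $e_v\cdot c'_v$. The diagonal entries show that $\dim\T_0=\dim\T+\xi$. Every $Y\in\T_0$ is symmetric, and its nonzero entries lie on edges of $F$ or on the diagonal at curved vertices of $I$. By Lemma~\ref{lem:local} and \eqref{eq:star},
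\begin{equation}\label{eq:T0}
Yw\in\spn(\supp w)\qquad\text{for }Y\in\T_0\text{ and }w\in\ker Q .
\end{equation}

Partition $S_\theta$ into the sets
\[
S^+=\{u\in S_\theta:\lambda(u)>\lambda(\pi(u))\},\quad S^-=\pi(S^+),\quad S^0=\{u\in S_\theta:\lambda(u)=\lambda(\pi(u))\}.
\]
Then $S^+\cup S^0\subseteq R_\theta$. Put $R'=R\setminus S_\theta$, and define
\begin{align*}
\T_1&=\{Y\in\T_0:Y_u\in A_u\text{ for }u\in S^+\cup S^0,\text{ and }Y_u=0\text{ for }u\in S^-\},\\
\T_2&=\{Y\in\T_0:Y_u=0\text{ for }u\in S_\theta\}.
\end{align*}
For $Y\in\T_0$ and $u\in R$, the column $Y_u$ lies in $\CC^{N(u)}$. Hence
\begin{equation}\label{eq:step1}
\dim\T_0-\dim\T_1\le\sum_{u\in S_\theta}\deg(u)-\sum_{u\in S^+\cup S^0}a_u .
\end{equation}

\begin{claim}\label{cl:1}
We have $\dim\T_1-\dim\T_2\le\frac12\sum_{u\in S^0}a_u$.
\end{claim}

Let $Y\in\T_1\setminus\T_2$. We show that $Y[S^0]\ne0$. Let $u$ be the first vertex of $R$ with $Y_u\ne0$. Some column indexed by $S^+\cup S^0$ is nonzero, and $R_\theta$ is an initial segment of $R$, so $u\in R_\theta\setminus S^-$. By \eqref{eq:levels}, $Y_u\in W_{\lambda(u)}$. Thus the first nonzero position $u'$ of $Y_u$ in $R$ satisfies $\lambda(\pi(u'))\ge\lambda(u)\ge\theta$.

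Since $Y_{u'}\ne0$, the vertex $u'$ does not precede $u$ and is not in $S^-$. Therefore
\[
\lambda(u)\ge\lambda(u')\ge\lambda(\pi(u'))\ge\lambda(u).
\]
It follows that $u'\in S^0$ and $Y_{u'}\in W_{\lambda(u)}$. By the symmetry of $Y$, the first nonzero position of $Y_{u'}$ in $R$ is $u$. So $\lambda(\pi(u))\ge\lambda(u)$, and hence $u\in S^0$. Thus $Y[S^0]\ne0$.

Consequently, $\T_1/\T_2$ is isomorphic to the space of matrices $Y[S^0]$ with $Y\in\T_1$. Apply Lemma~\ref{lem:conc} with $\Gamma$ complete on $S^0$, with $\varepsilon=1$, and with $U_u$ the restriction of $A_u$ to $S^0$. The vectors of $A_u$ vanish at $u$, so $\dim U'_u=\dim U_u\le a_u$. The claim follows.

\begin{claim}\label{cl:2}
We have $\dim\T_2\le\frac12\sum_{u\in R'}\deg(u)+\frac12\sum_{v\in I_\theta}\dim(B_v\cap C_\theta)$.
\end{claim}

The space $\T_3=\{Y\in\T_2:Y[R']=0\}$ has codimension at most $e(F[R'])$ in $\T_2$. Let $Y\in\T_3$, so that $Y[R]=0$. For $v\in I$, put $c_v=Yw_v$. By \eqref{eq:T0}, we have $c_v\in W_{a_v}$. Also, $c_v(u)=Y_{uv}$ for $u\in R$, so $c_v\in C_\theta$. If $a_v\ge\theta$, then Lemma~\ref{lem:flag}(i) gives $c_v=0$.

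The symmetric matrix $Y-\sum_{v\in I}e_v\cdot c_v$ has zero columns on $R$. It maps $\ker Q$ into $C$, so it restricts to the zero form on $\ker Q$. As $\CC^V=\CC^R\oplus\ker Q$, we conclude that
\[
Y=\sum_{v\in I}e_v\cdot c_v .
\]
In particular, $c_v(v')=-c_{v'}(v)$ for distinct nonadjacent $v,v'\in I$, and $c_v(v)=0$ for flat $v\in I$.

Apply Lemma~\ref{lem:conc} with $\Gamma$ the complement of $F[I]$ and $\varepsilon=-1$. For $v\in I\setminus I_\theta$, take $U_v=0$. For $v\in I_\theta$, let $U_v$ consist of the vectors of $C_\theta$ that vanish on $R\setminus N(v)$, and also at $v$ if $v$ is flat. For such $v$, we have $\dim U_v\le|N(v)\cap R'|$, and the restriction $U_v\to U'_v$ has kernel $B_v\cap C_\theta$. Hence
\[
\dim\T_3\le\frac12\sum_{v\in I_\theta}\bigl(|N(v)\cap R'|+\dim(B_v\cap C_\theta)\bigr).
\]
Since $2e(F[R'])+\sum_{v\in I}|N(v)\cap R'|\le\sum_{u\in R'}\deg(u)$, the claim follows.

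\medskip
Adding \eqref{eq:step1} and the two claims, we obtain
\[
2\dim\T_0\le\sum_{u\in R}\deg(u)+\sum_{u\in S_\theta}\deg(u)-\Bigl(2\sum_{u\in S^+}a_u+\sum_{u\in S^0}a_u\Bigr)+\sum_{v\in I_\theta}\dim(B_v\cap C_\theta).
\]
By \eqref{eq:ore} and Lemma~\ref{lem:flag}(ii), the first two sums total at most $(j+x_\theta)D$. By \eqref{eq:levels}, the expression in parentheses is at least $\sum_{u\in S_\theta}\mu(u)$. This proves the lemma.
\end{proof}

We rewrite this estimate in terms of
\[
\sigma=jD-\dim\T .
\]
For $\theta=0$, Lemma~\ref{lem:key} says that $\sum_{u\in R}\mu(u)\le2(\sigma-\xi)$. So there is a real number $\beta\ge\min_{u\in R}\mu(u)$ such that the numbers $\bar\mu(u)=\max\{\mu(u),\beta\}$ satisfy
\begin{equation}\label{eq:water}
\sum_{u\in R}\bar\mu(u)=2(\sigma-\xi).
\end{equation}

\begin{lemma}\label{lem:num}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
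\item For every $\theta>\beta$, we have $y_\theta>0$ and
\[
\sum_{v\in I_\theta}\dim(B_v\cap C_\theta)\ge\sum_{u\in R:\ \bar\mu(u)<\theta}\Bigl(\frac D2-\bar\mu(u)\Bigr),
\]
where the right-hand sum has $2y_\theta$ terms.
\item For every real $k\ge0$, we have $D\sigma\ge Djk-nk^2/4+(D-k)\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta>\beta$. Then $R\setminus S_\theta=\{u:\bar\mu(u)<\theta\}$ is nonempty, and $\bar\mu=\mu$ on $S_\theta$. Substituting $\dim\T=jD-\sigma$ and \eqref{eq:water} into Lemma~\ref{lem:key} gives (i).

For (ii), write $r_+=\max\{r,0\}$. We have
\[
\sum_{v\in I}(k-a_v)_+\dim B_v\ge\sum_{u\in R}(k-\bar\mu(u))_+\Bigl(\frac D2-\bar\mu(u)\Bigr).
\]
This is trivial for $k\le\beta$, and otherwise follows by integrating (i) over $\beta<\theta<k$. We now use $r(k-r)_+\le k^2/4$ for $r\ge0$. The left side is at most $|I|k^2/4+k\xi$. By \eqref{eq:water}, the right side is at least
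\[
\sum_{u\in R}\Bigl(\frac D2\bigl(k-\bar\mu(u)\bigr)-\frac{k^2}4\Bigr)=D(jk-\sigma+\xi)-\frac{|R|k^2}4 .
\]
As $|I|+|R|=n$, statement (ii) follows.
\end{proof}

We can now prove the two theorems, starting with the easier one. In both proofs, $G$ is a counterexample, $F$ is its complement, and $m=n-d-1$. Note that
\begin{equation}\label{eq:edges}
e(F)\le nD/4,
\end{equation}
because $4e(F)^2/n\le\sum_v\deg(v)^2=\sum_{uv\in E(F)}(\deg(u)+\deg(v))\le De(F)$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Since $G$ is not complete, we may take $D=2n-2-\eta(G)$. The hypothesis then reads $D\le m$ and $nD\le2m(m+1)$. By \eqref{eq:edges}, Theorem~\ref{thm:dual}, and Lemma~\ref{lem:cert}, there is a regular matrix of rank $2j$ with $1\le j<m$ and $\dim\T>jm-\binom j2$. Lemma~\ref{lem:num}(ii) with $k=2jD/n\le D$ gives $\sigma\ge j^2D/n$. Hence
\[
D\Bigl(1-\frac jn\Bigr)>m-\frac{j-1}2 .
\]
Both sides are linear in $j$. The inequality fails at $j=1$, since $D\le m$. It also fails at $j=m$, since
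\[
D\Bigl(1-\frac mn\Bigr)\le2(m+1)\frac mn\Bigl(1-\frac mn\Bigr)\le\frac{m+1}2 .
\]
So it fails throughout $[1,m]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:lower}, it suffices to prove the first assertion. We may take $D=n-d=m+1$, and the assumption $n>2d+2$ becomes $n\le2D-3$. By \eqref{eq:edges}, we have $e(F)\le\binom{m+1}2$. Thus Theorem~\ref{thm:dual} and Lemma~\ref{lem:cert} give a regular matrix of rank $2j$, where $1\le j<m$, with
\begin{equation}\label{eq:sigma}
\sigma\le\frac{j(j+1)}2-1 .
\end{equation}
Put $Z=D-1-j\ge1$. Then $|I|=n-2j\le2Z-1$.

\begin{claim}\label{cl:xi}
We have $4\xi\le Z$.
\end{claim}

By Lemma~\ref{lem:num}(ii) with $k=j$, together with \eqref{eq:sigma} and $n\le2D-3$,
\[
(D-j)\xi\le\frac{Dj}2-\frac{3j^2}4-D=\frac{(D-j)^2-(D-2j)^2}4-D .
\]
Dividing by $D-j$ gives $4\xi\le D-j-4\le Z$, as claimed.

\medskip
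For large $\theta$, Lemma~\ref{lem:num}(i) reads $\sum_{v\in I}a_v+\xi\ge jD-2(\sigma-\xi)$. By \eqref{eq:sigma},
\begin{equation}\label{eq:suma}
\sum_{v\in I}a_v\ge jZ+\xi+2 .
\end{equation}
As $|I|<2Z$, the number $t=\max_{v\in I}a_v$ exceeds $j/2$.

For the rest of the proof, $\theta$ denotes an integer. Put $b=\lfloor\beta\rfloor$. We have
\[
\sum_{u\in R}\bar\mu(u)\ge\sum_{u\in R}\max\{\mu(u),b\}=2jb+2\sum_{\theta>b}x_\theta .
\]
So \eqref{eq:water} and \eqref{eq:sigma} give
\begin{equation}\label{eq:budget}
\sum_{\theta>b}x_\theta+\xi<\frac{j(j-2b+1)}2 .
\end{equation}
In particular, $b\le j/2$. Let $a$ be the largest among $b$ and the numbers $a_v$ with $v\in I$ flat. Then $b\le a\le t$. Put $s=j-a-b$.

\begin{claim}\label{cl:x}
We have $x_\theta\ge a$ for $b<\theta\le a$, and $x_\theta\ge j/4$ for $a<\theta\le t$. Moreover, $s\ge0$.
\end{claim}

The numbers $x_\theta$ are nonincreasing in $\theta$. If $a>b$, then by \eqref{eq:levels} the space $W_a$ contains a totally isotropic subspace of dimension $a$. So $x_a\ge a$ by Lemma~\ref{lem:flag}(iii). Also by \eqref{eq:levels}, we have $2x_t\ge\dim W_t\ge t>j/2$. Finally, if $s<0$, then $a-b\ge j-2b+1\ge1$ and $a>j/2$. Hence $\sum_{\theta>b}x_\theta\ge(a-b)a>j(j-2b+1)/2$, contrary to \eqref{eq:budget}. This proves the claim.

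\begin{claim}\label{cl:count}
For $b<\theta\le a$, we have $|I\setminus I_\theta|\le Z-1+\xi\kappa_\theta$, where
\[
\kappa_\theta=\frac3j(x_\theta-y_\theta)_+=\frac6j\Bigl(x_\theta-\frac j2\Bigr)_+ .
\]
\end{claim}

Since $\theta\ge b+1>\beta$, Lemma~\ref{lem:num}(i) applies. By \eqref{eq:water} and \eqref{eq:sigma}, the average of $\bar\mu$ over $R$ is less than $(j+1)/2$. The same holds for the average of its $2y_\theta$ smallest values. Therefore
\[
\sum_{v\in I_\theta}\dim(B_v\cap C_\theta)\ge y_\theta(D-j-1)=y_\theta Z .
\]
If $v\in I_\theta$ is flat, then $\dim(B_v\cap C_\theta)\le y_\theta$ by Lemma~\ref{lem:flag}(ii). If $v\in I_\theta$ is curved, then $\dim B_v=a_v+1\le\theta\le x_\theta$ by Claim~\ref{cl:x}, and so
\[
\dim(B_v\cap C_\theta)\le\min\{x_\theta,2y_\theta\}\le y_\theta(1+\kappa_\theta).
\]
The last inequality holds because $y_\theta\kappa_\theta\ge x_\theta-y_\theta$ when $y_\theta\ge j/3$, and $\kappa_\theta\ge1$ otherwise. Dividing by $y_\theta>0$, we get $|I_\theta|+\xi\kappa_\theta\ge Z$. The claim follows from $|I|\le2Z-1$.

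\medskip
For $a<\theta\le t$, every vertex of $I\setminus I_\theta$ is curved, so $|I\setminus I_\theta|\le\xi$. Put
\[
\Omega=\sum_{b<\theta\le a}\kappa_\theta+(t-a).
\]
By Claim~\ref{cl:count},
\[
\sum_{v\in I}a_v\le b|I|+\sum_{b<\theta\le t}|I\setminus I_\theta|\le b(2Z-1)+(a-b)(Z-1)+\xi\Omega=(a+b)Z-a+\xi\Omega .
\]
Comparing this with \eqref{eq:suma}, we obtain
\begin{equation}\label{eq:final}
\xi\Omega\ge sZ+a+\xi+2 .
\end{equation}
We show that this is impossible. By Claim~\ref{cl:x}, we have $t-a\le(4/j)\sum_{\theta>a}x_\theta$.

Suppose first that $a<j/2$. Then $2s\ge j-2b+1$. Since $x_\theta\le j$, we have $\kappa_\theta\le4x_\theta/j$. So \eqref{eq:budget} gives $\Omega\le2(j-2b+1)\le4s$. By Claim~\ref{cl:xi}, we get $\xi\Omega\le sZ$, contrary to \eqref{eq:final}.

Suppose now that $a\ge j/2$. Then $x_\theta\ge j/2$ for $b<\theta\le a$, and \eqref{eq:budget} gives
\[
\Omega\le\frac6j\Bigl(\sum_{\theta>b}x_\theta-\frac{(a-b)j}2\Bigr)\le3(s+1)-\frac{6\xi}j .
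\]
Using Claim~\ref{cl:xi}, $s\ge0$, and $2\xi-6\xi^2/j\le j/6\le a$, we obtain
\[
\xi\Omega\le3s\xi+\xi+\Bigl(2\xi-\frac{6\xi^2}j\Bigr)\le sZ+\xi+a .
\]
This again contradicts \eqref{eq:final}, and the proof is complete.
\end{proof}

\end{document}
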